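\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\tX{\widetilde X}
\def\ed{\hspace{1cm}\Box}
\def\ni{\medskip\noindent}

\begin{document}

\title{The codimension of reducible complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note proves a conjecture of F.~Angelini \cite[Remark 2.1]{A}: among the curves cut out in $\P^n$ by $n-1$ hypersurfaces of degree $d$, the reducible ones have codimension $(n-1)(d-1)$. The lower bound holds on every projective variety, however singular, and so gives a sharp form of Bertini's irreducibility theorem for curve sections.

We work over $\C$. Let $S_d$ be the space of forms of degree $d$ on $\P^N$, and let $X\subset\P^N$ be an irreducible projective variety of dimension $n\geq2$. For $F=(F_1,\dots,F_{n-1})\in S_d^{\,n-1}$, let $C_F$ be the subscheme of $X$ defined by the $F_i$. Let $B\subset S_d^{\,n-1}$ be the closure of the set of $F$ for which $C_F$ is not an irreducible, generically reduced curve.

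\ni
{\bf Theorem.} Let $d\geq2$.

(a) $B$ has codimension at least $(n-1)(d-1)$.

(b) For $X=\P^n$ equality holds. If moreover $(n,d)\neq(3,2)$, then the only component of $B$ of this codimension consists of the $F$ for which $C_F$ contains a line.

\ni
{\bf Corollary.} Let $\Lambda$ be a general linear system of hypersurfaces of degree $d$ and of dimension at most $n+d-4$. Then any $n-1$ independent members of $\Lambda$ cut out an irreducible, generically reduced curve on $X$.

\ni
{\bf Remark 1.1.} The exception in (b) is needed. Pencils of quadrics in $\P^3$ that contain a pair of planes form a second component of codimension two.

\medskip
Angelini met the problem while extending Xu's ampleness criterion \cite{Xu} from $\P^2$ to $\P^3$. His argument needs the Corollary for $X=\P^n$ and $\dim\Lambda=n-1$. He obtained it for $n=3$, $d\geq5$ from Green's explicit Noether--Lefschetz theorem \cite{Gr}, and for $n=4,5$ from Kim's \cite{Kim}. That method stops there because it requires a smooth surface through the curve. The Corollary gives his Lemma 2.1 for all $n$ and all $d\geq3$, as he predicted. For arbitrary $X$, the closest result we know is Benoist's \cite{Be}: the hypersurfaces of degree $d$ whose intersection with $X$ fails to be irreducible and generically reduced have codimension at least $d-1$. This gives (a) for $n=2$. Conversely, (a) raises Benoist's bound to $(n-1)(d-1)$ in characteristic zero.

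\ni
{\bf Remark 1.2.} We obtain no new ample divisors on blow ups of $\P^n$. Ballico \cite{Ba} extended Angelini's criterion to all $n$ by other means. Equal multiplicities at $r\geq3^n$ very general points are covered by the recent work of OpenAI \cite{O}, as made explicit in \cite{I,LU}. The larger problem of finding the whole ample cone is not solved here.

\medskip
The strategy is to bound the tangent space to a component of $B$ directly, with no auxiliary surface. If $C_F$ has a component that is multiple, or too large, or spans a small linear space, this is linear algebra. Otherwise the tangent vectors satisfy conditions along finitely many finite schemes, and the residue theorem shows that these schemes have a Cayley--Bacharach property. As in \cite{Gr}, a Koszul vanishing theorem then forces the conditions to be numerous.

\section{Preliminary material and lemmas}

Fix a resolution $\pi:\tX\to X$ that is an isomorphism over the smooth locus. For a subscheme $Z\subset\P^N$, let $h(Z)$ be the number of conditions that $Z$ imposes on $S_d$. We use Castelnuovo's classical estimate: if $\Gamma$ is irreducible, of positive dimension, and spans a $\P^a$, then
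\begin{equation}\tag{2.1}
h(\Gamma)\geq ad+1 .
\end{equation}
For a curve and $d\geq2$, equality holds only if $\Gamma$ is a rational normal curve.

Let $B_0$ be an irreducible component of $B$, of codimension $c$. Let $F\in B_0$ be general, and let $T\subset S_d^{\,n-1}$ be the tangent space to $B_0$ at $F$. It also has codimension $c$.

After shrinking $B_0$ and making an \'etale base change, each irreducible component $\Gamma$ of $C_F$ moves in a family $\Gamma_t\subset C_{F_t}$, $t\in B_0$, with a simultaneous resolution $\nu_t:Y_t\to\Gamma_t$. We may assume that the linear span of $\Gamma_t$ has constant dimension. If $\Gamma\not\subset{\rm Sing}\,X$, we may also assume that the $\nu_t$ factor through $\tX$. Write $\nu:Y\to\Gamma$ for the member over $F$. Differentiating $F_t\circ\nu_t=0$ in the direction of $G\in T$ gives, locally on $Y$,
\begin{equation}\tag{2.2}
G+dF(v)=0 .
\end{equation}
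Here $v$ is the velocity of $\nu_t$. Modulo vectors tangent to $Y$, it is well defined and linear in $G$. Let $X'\subset X$ be the variety swept out by the $\Gamma_t$. A general point $y\in\Gamma$ is a smooth point of $X'$, and $v(y)\in T_yX'$.

We will twice use the following observation. Let $V$ be a space of forms of degree $d$ on $\Gamma$, and let $T_0\subset V^{n-1}$ be a subspace whose values at a general point of $\Gamma$ span a space of dimension at most $n-1-s$. Then
\begin{equation}\tag{2.3}
{\rm codim}(T_0,V^{n-1})\geq s\dim V .
\end{equation}
Indeed, some $s$ coordinate vectors are independent modulo the span of $T_0$ over $\C(\Gamma)$, so the corresponding $V^s$ meets $T_0$ only in $0$.

\ni
{\bf Lemma 2.1.} Suppose that a component $\Gamma$ of $C_F$ spans a linear space $\Pi$ of dimension $a\leq n-1$. Then $c\geq(n-1)(d-1)$. If equality holds, then $\Gamma$ is a line or a rational normal curve of degree $n-1$.

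\ni
{\it Proof.} Let $m=\dim\Gamma\geq1$, and choose general points $y_0,\dots,y_a\in\Gamma$. They span $\Pi$. Let $T_0\subset T$ be the subspace on which every $v(y_j)$ is tangent to $\Gamma$. Its codimension in $S_d^{\,n-1}$ is at most $c+(n-m)(a+1)$.

Let $G\in T_0$. By (2.2), $G$ vanishes at the $y_j$. To first order the $y_j$ stay on $\Gamma_t$, so the span of $\Gamma_t$ is stationary, and $v$ is everywhere tangent to $\Pi$. Hence, for general $y\in\Gamma$, the vector $G(y)$ lies in $dF(T_y\Pi)$, which has dimension at most $a-m$. Apply (2.3) with $V$ the space of forms on $\Gamma$ vanishing at the $y_j$. We find that the codimension of $T_0$ in $S_d^{\,n-1}$ is at least
$$(n-1)(a+1)+(n-1-a+m)\,(h(\Gamma)-a-1).$$
Therefore, by (2.1),
\begin{align*}
c&\geq(m-1)(a+1)+(n-1-a+m)\,(h(\Gamma)-a-1)\\
 &\geq a(n-a)(d-1)\ \geq\ (n-1)(d-1).
\end{align*}
Equality forces $m=1$, $h(\Gamma)=ad+1$ and $a\in\{1,n-1\}$. $\ed$

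\ni
{\bf Lemma 2.2.} Suppose that a component $\Gamma$ of $C_F$ spans a space of dimension at least $n$. If $\dim\Gamma\geq2$, or $\Gamma\subset{\rm Sing}\,X$, or $C_F$ is not generically reduced along $\Gamma$, then $c\geq nd+1$.

\ni
{\it Proof.} In each case $dF$ has rank at most $n-2$ on $T_yX'$ for general $y\in\Gamma$. In the second case this is because $\dim X'\leq n-1$ and $dF$ kills $T_y\Gamma$. So (2.2) and (2.3) give $c\geq h(\Gamma)$, and (2.1) applies. $\ed$

\medskip
We next need Green's vanishing theorem \cite{Gr} with coefficients in a sheaf. We include his argument, since our linear system need only be free on a subvariety. For Castelnuovo--Mumford regularity see \cite[\S1.8]{L}.

\ni
{\bf Theorem (Green).} Let $E$ be a closed subscheme of a projective space $\P$, and let $\G$ be a $0$-regular coherent sheaf on $E$. Let $W\subset H^0(\O_\P(d))$ be a subspace of codimension $b$ with no base point on $E$. Then
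$$W\otimes H^0(\G(k))\longrightarrow H^0(\G(k+d))$$
is onto for $k\geq b$.

\ni
{\it Proof.} Let $M_W$ be the kernel of $W\otimes\O_E\to\O_E(d)$. We show that
$$H^q(\wedge^pM_W\otimes\G(k))=0\qquad\text{for } q\geq1,\quad k+q\geq p+b.$$
The case $p=q=1$ is the assertion. If $b=0$, then $M_W$ is the restriction of a $1$-regular bundle on $\P$, so $\wedge^pM_W\otimes\G$ is $p$-regular \cite[1.8.9, 1.8.10]{L}. If $b>0$, choose $W'\supset W$ of codimension $b-1$ and tensor
$$0\to\wedge^{p+1}M_W\to\wedge^{p+1}M_{W'}\to\wedge^pM_W\to0$$
with $\G(k)$. The vanishing follows by induction on $b$ and descending induction on $q$. $\ed$

\medskip
Let $H=\{x_0=0\}$ be a hyperplane not containing $X$. Put $U=X\setminus H$ and $R=\C[x_1,\dots,x_N]$. The $R$-module $\Omega=H^0(\pi^{-1}U,K_{\tX})$ is the increasing union of the spaces
$$\Omega_k=H^0\bigl(\tX,K_{\tX}+(n+1+k)\pi^*H\bigr).$$
For $k\geq0$, call a submodule $M\subset\Omega$ {\em $k$-full} if
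$$\Omega_j=\Omega_{j-1}+(M\cap\Omega_j)\qquad\text{for all } j\geq k .$$
The module $\Omega$ itself is $0$-full. If $M$ is $k$-full, then $\Omega=\Omega_{k-1}+M$.

\ni
{\bf Lemma 2.3.} Let $Z\subset U$ be a finite scheme with ideal $I\subset R$. Suppose that the forms of degree $d$ vanishing on $Z$ have no common zero on $X\cap H$. If $M$ is $k$-full, then $IM$ is $(k+h(Z))$-full. If in addition $Z$ lies on no line, then $IM$ is $(k+h(Z)-1)$-full.

\ni
{\it Proof.} By the vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg \cite[\S4.3]{L}, the sheaf $\pi_*K_{\tX}\otimes\O(j)$ has no higher cohomology for $j\geq1$. So $\pi_*K_{\tX}\otimes\O(n+1)$ is $0$-regular. Its restriction $\G$ to $H$ is then $0$-regular, and
$$\Omega_j/\Omega_{j-1}=H^0(\G(j))\qquad\text{for } j\geq0.$$
Let $J\subset R$ be the ideal of leading forms of $I$, and put $b_i=\dim R_i/J_i$. Then $h(Z)=b_0+\dots+b_d$.

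If $b_d=0$, let $r$ be the least integer with $b_r=0$. Then $r\leq h(Z)$ and $J_r=R_r$. By regularity, $J_r\cdot H^0(\G(j))=H^0(\G(j+r))$ for $j\geq0$. So $IM$ is $(k+r)$-full.

If $b_d>0$, then $b_0,\dots,b_{d-1}$ are positive, so $d+b_d\leq h(Z)$. The system $J_d$ has no base point on $X\cap H$. By Green's theorem, $J_d\cdot H^0(\G(j))=H^0(\G(j+d))$ for $j\geq b_d$. So $IM$ is $(k+b_d+d)$-full.

Finally, if $Z$ lies on no line, then $b_1\geq2$. Since $d\geq2$, both estimates improve by one. $\ed$

\section{Proof of Theorem}

Keep the notation of Section 2, and assume that $c\leq(n-1)(d-1)$. By Lemmas 2.1 and 2.2, there are two possibilities.

\medskip
(I) $c=(n-1)(d-1)$, and some component of $C_F$ is a line or a rational normal curve of degree $n-1$.

(II) $C=C_F$ is a generically reduced curve with at least two components. None of them lies in ${\rm Sing}\,X$, and each spans a space of dimension at least $n$.

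\medskip
To prove (a) we may assume (II). Let $\Gamma$ be a component of $C$, and let $\nu:Y\to\tX$ be the map from its normalization. The differential
$$dF:\nu^*T_{\tX}\longrightarrow\O_Y(d)\otimes\C^{n-1}$$
is generically onto, so its cokernel $Q$ has finite length. Choose a general basis $e_1,\dots,e_{n-1}$ of $\C^{n-1}$. Let $Q_i\subset Q$ be the image of $\O_Y(d)\otimes\langle e_1,\dots,e_i\rangle$. Then $Q_i/Q_{i-1}=\O_{D_i}(d)$ for an effective divisor $D_i$ on $Y$. Let $Z_i\subset\Gamma$ be the scheme-theoretic image of $D_i$.

By (2.2), $T$ lies in the kernel of $S_d^{\,n-1}\to H^0(Q)$. This map sends $S_d\,e_i$ into $H^0(Q_i)$, and the induced map to $H^0(Q_i/Q_{i-1})$ has rank $h(Z_i)$. Hence
\begin{equation}\tag{3.1}
h(Z_1)+\dots+h(Z_{n-1})\leq c .
\end{equation}
In particular $h(Z_i)<nd+1$. By (2.1), the forms of degree $d$ vanishing on $Z_i$ do not all vanish on any component of $C$. As they include $F_1,\dots,F_{n-1}$, they have only finitely many common zeros on $X$.

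Carry out this construction for every component of $C$, and then choose a general hyperplane $H=\{x_0=0\}$. Lemma 2.3 applies to all the $Z_i$. Moreover $P=C\cap H$ is a reduced finite set of points at which $X$ and $C$ are smooth. Let $I_i\subset R$ be the ideal of $Z_i$, and put $f_i=F_i/x_0^d$.

For $\eta\in\Omega$, the Poincar\'e residue
$$\rho(\eta)=\frac{\eta}{df_1\wedge\dots\wedge df_{n-1}}$$
is a meromorphic $1$-form on $Y$. Let $\tau_\Gamma(\eta)$ be the sum of its residues at the points of $Y$ over $U$. Put $\sigma=(n-1)(d-1)-2$, so that $\Omega_\sigma$ consists of the forms with poles of order at most $(n-1)d$ along $H$.

\ni
{\bf Claim 3.1.} The functional $\tau_\Gamma$ vanishes on $I_1\cdots I_{n-1}\Omega$ and on $\Omega_\sigma$. For at least one component $\Gamma$ it is not zero.

\ni
{\it Proof.} Let $y\in Y$ lie over $U$, and let $z_1,\dots,z_n$ be local coordinates on $\tX$ at $\nu(y)$. Let $\Delta_j$ be the minor of the Jacobian matrix of the $f_i$ obtained by omitting $z_j$. Choose $j$ so that $\nu^*\Delta_j$ has least order at $y$. This order is the length of $Q_y$, which is the multiplicity of $y$ in $D_1+\dots+D_{n-1}$. If $\eta=g\,dz_1\wedge\dots\wedge dz_n$, then
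$$\rho(\eta)=\pm\,\nu^*(g\,dz_j/\Delta_j).$$
Elements of $I_i$ vanish on $D_i$. So $\rho(\eta)$ is regular at $y$ when $\eta\in I_1\cdots I_{n-1}\Omega$, which proves the first vanishing.

By the residue theorem, $-\tau_\Gamma(\eta)$ is the sum of the residues of $\rho(\eta)$ at the points of $P\cap\Gamma$. Along $Y$, the form $df_1\wedge\dots\wedge df_{n-1}$ has a pole of order exactly $(n-1)d$ at these points. So $\rho(\eta)$ is regular there for $\eta\in\Omega_\sigma$, which proves the second vanishing.

Now $\Omega_{\sigma+1}=H^0(\tX,K_{\tX}\otimes\det\mathcal E)$, where $\mathcal E=\pi^*(\O(1)\oplus\O(d)^{n-1})$. For $\eta$ in this space, $\rho(\eta)$ has at most simple poles on $P$, and each residue is a fixed nonzero multiple of the value of the section $\eta$ at that point. The scheme $P$ is the zero scheme in $\tX$ of the section $(x_0,F)$ of $\mathcal E$. Its Koszul complex resolves $K_{\tX}\otimes\det\mathcal E\otimes\mathcal I_P$ by the bundles $K_{\tX}\otimes\wedge^j\mathcal E$, $0\leq j\leq n-1$. By Kawamata--Viehweg vanishing, those with $j\geq1$ have no higher cohomology. Therefore
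$$H^1(K_{\tX}\otimes\det\mathcal E\otimes\mathcal I_P)\cong H^n(K_{\tX})=\C .$$
So the values of $\Omega_{\sigma+1}$ on $P$ satisfy only one linear relation, up to a scalar. If $\tau_\Gamma$ vanished for two different components, we would have two nontrivial relations with disjoint supports. $\ed$

\medskip
Fix a component $\Gamma$ with $\tau=\tau_\Gamma\neq0$. By Claim 3.1, the module $I_1\cdots I_{n-1}\Omega$ is not $(\sigma+1)$-full. By Lemma 2.3, applied $n-1$ times, it is $\sum h(Z_i)$-full. With (3.1) this gives
\begin{equation}\tag{3.2}
c\ \geq\ \sum h(Z_i)\ \geq\ \sigma+2=(n-1)(d-1),
\end{equation}
which proves (a).

\medskip
For (b), let $X=\tX=\P^n$. Containing a given line imposes $(n-1)(d+1)$ linear conditions on $F$, and lines depend on $2(n-1)$ parameters. For a general $F$ vanishing on a line, $C_F$ is a curve and so contains finitely many lines. Thus the $F$ for which $C_F$ contains a line form an irreducible subvariety of $B$ of codimension $(n-1)(d-1)$.

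It remains to prove uniqueness. For $n=2$, the products of forms of degrees $e$ and $d-e$ have codimension $e(d-e)$, which exceeds $d-1$ unless a factor is linear. So assume $n\geq3$ and $(n,d)\neq(3,2)$, that is,
\begin{equation}\tag{3.3}
(n-2)(d-1)\geq2 .
\end{equation}
Rational normal curves of degree $n-1$ in $\P^n$ depend on $n^2+n-4$ parameters. The $F$ vanishing on one of them therefore have codimension at least
$$(n-1)\bigl((n-1)d+1\bigr)-(n^2+n-4)=(n-1)(d-1)+(n-2)\sigma ,$$
and $\sigma>0$. So in case (I) the curve $C_F$ contains a line.

We now exclude case (II), where equality holds throughout (3.2). Identify $\Omega$ with $R$, so that $\Omega_k$ is the space of polynomials of degree at most $k$. Since $e_1$ is general, it has the same annihilator as $Q$ at every point of $Y$. Hence $Z_i\subset Z_1$ for all $i$, and $Z_1$ is not empty.

The scheme $Z_1$ lies on a line $\ell$. Otherwise the last assertion of Lemma 2.3 would make $I_1\cdots I_{n-1}$ a $(\sigma+1)$-full module.

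Suppose first that $h(Z_1)=1$. Then (3.2) forces $d=2$ and $D_{n-1}\neq0$. So at some point of $Y$, the module $Q$ is not generated by $n-2$ general vectors, which means that $dF$ vanishes there. The quadrics $F_i$ are then cones with a common vertex, and $C$ is a union of lines. This contradicts (II).

Suppose then that $h(Z_1)\geq2$. Then $\sum_{i\geq2}h(Z_i)\leq\sigma$, and Lemma 2.3 gives
$$R=\Omega_{\sigma-1}+I_2\cdots I_{n-1}.$$
Any linear polynomial $\lambda$ vanishing on $\ell$ lies in $I_1$, so
$$\lambda R\subset\Omega_\sigma+I_1\cdots I_{n-1}.$$
By Claim 3.1, $\tau$ vanishes on the ideal of $\ell$. It also vanishes on the ideal of $\Gamma$, so it factors through the coordinate ring of the scheme $\ell\cap\Gamma\cap U$. Since $\ell\not\subset C$, this subscheme of $\ell$ has length at most $d$, and its coordinate ring is spanned by $\Omega_{d-1}$. But $d-1\leq\sigma$ by (3.3). Hence $\tau=0$, a contradiction. This proves (b). $\ed$

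\ni
{\it Proof of Corollary.} The set $B$ is invariant under $GL_{n-1}$. So it defines a closed subset of codimension at least $(n-1)(d-1)$ in the Grassmannian of $(n-1)$-dimensional subspaces of $S_d$. The subspaces coming from $\Lambda$ form a subvariety of dimension
$$(n-1)(\dim\Lambda+2-n)\leq(n-1)(d-2).$$
By Kleiman's transversality theorem \cite[Thm.~III.10.8]{H}, the two are disjoint when $\Lambda$ is general. $\ed$

\end{document}
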